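# A short proof of Sartori's description of the $\mathfrak{gl}(1|1)$ subquotients of category $\mathcal O$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sartori proved that the subquotients of $\mathcal O(\mathfrak{gl}_n)$ which categorify tensor powers of the vector representation of $\mathfrak{gl}(1|1)$ are the graded module categories of explicit fork diagram algebras $A_{n,k}$. We give a short proof from Soergel's structure theorem and textbook facts about Verma modules. It uses no Kazhdan–Lusztig theory, no geometry and no representation theory of $\mathfrak{gl}(1|1)$. The graded cellular and properly stratified structures of $A_{n,k}$ follow from the same argument.

## 1. Known results and what is new

The subquotient categories $\mathcal Q_k$ were introduced in [S2]. The main theorem of [S1] (Theorems 1.3 and 6.7) is an equivalence $\mathcal Q_k\simeq \text{gmod-}A_{n,k}$. It rests on the explicit computation of certain Soergel modules (Theorem 4.10), of the maps between them that vanish in $\mathcal Q_k$ (Theorem 4.17), and of a basis for what remains (Proposition 5.8). Sartori also shows that $A_{n,k}$ is graded cellular and properly stratified (Theorem 1.2).

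Lauda and Manion [LM] later identified $A_{n,k}$ with the quotient of an algebra of Ozsváth and Szabó [OS] by $k$ symmetric polynomials. This simplifies the algebra, but their link to category $\mathcal O$ is Sartori's theorem. We know of no other proof of that theorem.

What is new here is the proof. We obtain all the results of [S1] just listed, with their gradings and for all $n$ and $k$. We assume no result of [S1], [S2], [LM] or [OS].

| Step | In [S1] | Here |
|---|---|---|
| Finding the Soergel modules | Two families of Kazhdan–Lusztig basis elements, the Kazhdan–Lusztig conjecture, a cyclicity criterion, and Demazure operator computations | One monomial is nonzero, and an injective module splits off |
| Finding the relations | Three lemmas and a case analysis | One factorization |
| Showing there are no others | A canonical basis calculus for $\mathfrak{gl}(1\vert1)$, imported from [S2] | A determinant of zeros and ones |
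| Cellularity | An analysis of monomial rewriting | A factorization of the basis |

The simplification comes from enlarging Sartori's family of modules to one indexed by all Hessenberg functions. The larger family admits an induction with one simple reflection at a time. It also contains the modules through which the relations factor.

The rings in this family are the cohomology rings of Ding's Schubert varieties [D, GR, DMR], although we do not use this. The elementary ideal inclusions in Section 3 follow [S1, §2.3]. The form of the relations and of the composition law (5) is suggested by [OS, LM]. Section 5 is in the spirit of the triangular bases of [BS].

## 2. Statement

Fix $n\ge1$ and $0\le k\le n$, and put $r=n-k$. Let $R=\mathbb C[x_1,\dots,x_n]$ with $\deg x_i=2$. Write $h_d$ for the complete symmetric polynomial, in all $n$ variables unless others are shown. Put
$$x_{[a,b)}=x_ax_{a+1}\cdots x_{b-1},\qquad\text{with } x_{[a,b)}=1\text{ if }a\ge b .$$
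Integer sequences are ordered componentwise, and $\max$ and $\min$ are taken componentwise. The $i$-th unit vector is $\epsilon_i$. The shift $\langle d\rangle$ raises degrees by $d$.

### Standard facts

For $w\in S_n$, let $L(w)$, $M(w)$ and $P(w)$ be the simple, Verma and indecomposable projective modules in $\mathcal O_0(\mathfrak{gl}_n)$ attached to $w\cdot0$. Let $\mathfrak p$ be the standard parabolic subalgebra with Weyl group $W_{\mathfrak p}=\langle s_{k+1},\dots,s_{n-1}\rangle\cong S_r$. The simple objects of $\mathcal O_0^{\mathfrak p}$ are the $L(w)$ with $w$ in
$$W^{\mathfrak p}=\{w: w^{-1}(k+1)<\dots<w^{-1}(n)\}.$$
Write $M^{\mathfrak p}(w)$ and $P^{\mathfrak p}(w)$ for its parabolic Verma modules and indecomposable projectives. We use three facts from Lie theory.

**(F1)** [So] The functor $\mathbb V=\operatorname{Hom}(P(w_0),-)$ takes values in $R$-modules and is fully faithful on projectives. Put $C_w=\mathbb VP(w)$ and $\theta_i=R\otimes_{R^{s_i}}(-)\langle-1\rangle$. If $w=s_{i_1}\cdots s_{i_l}$ is reduced, the Bott–Samelson module $\theta_{i_l}\cdots\theta_{i_1}\mathbb C$ is the direct sum of $C_w$ and shifts of modules $C_u$ with $u<w$. This defines the grading on $C_w$.

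**(F2)** [H, §3.11 and Ch. 4] We have $[M(u):L(w)]\ge1$ for $u\le w$, and $[M(u):L(w_0)]=1$. Hence BGG reciprocity gives $\dim C_w=\sum_u[M(u):L(w)]$.

**(F3)** [H, §§9.6, 9.8] For $u,w\in W^{\mathfrak p}$,
$$\operatorname{ch}M^{\mathfrak p}(u)=\sum_{\pi\in W_{\mathfrak p}}\operatorname{sgn}(\pi)\operatorname{ch}M(\pi u),$$
and $P^{\mathfrak p}(w)$ has a parabolic Verma flag in which $M^{\mathfrak p}(u)$ occurs $[M^{\mathfrak p}(u):L(w)]$ times.

We also use two basic properties of the Bruhat order. The interval $[e,w]$ is stable under left (right) multiplication by a simple reflection $s$ exactly when $sw<w$ (respectively $ws<w$). If $ws>w$, then $[e,ws]=[e,w]\cup[e,w]s$.

### The category

A *weight* is a sequence $\lambda=(\lambda_1<\dots<\lambda_r)$ in $\{1,\dots,n\}$. In [S1] it is drawn with $\vee$ in these positions and $\wedge$ elsewhere. Let $w_\lambda$ be the permutation with $w_\lambda(\lambda_j)=k+j$ whose other values are $k,k-1,\dots,1$ from left to right. These are the permutations called $w_kz$ in [S1].

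The category $\mathcal Q_k$ is the graded version of the Serre quotient of $\mathcal O_0^{\mathfrak p}$ in which exactly the simple modules $L(w_\lambda)$ survive. For modules over a finite-dimensional algebra, passing to a Serre subcategory kills idempotents, and passing to a Serre quotient truncates by an idempotent. So (F1) gives $\mathcal Q_k\simeq\text{gmod-}Z$, where $Z=\bigoplus_{\lambda,\mu} Z_{\mu\lambda}$ and
$$Z_{\mu\lambda}=\operatorname{Hom}\big(P^{\mathfrak p}(w_\lambda),P^{\mathfrak p}(w_\mu)\big)=\operatorname{Hom}_R(C_{w_\lambda},C_{w_\mu})/N_{\mu\lambda}.$$
Here $N_{\mu\lambda}$ is spanned by the maps that factor through some $C_w$ with $w\notin W^{\mathfrak p}$. Sartori's *illicit* maps are those for which $w$ can moreover be taken longest in its coset $S_kw$. They span a submodule $J_{\mu\lambda}\subseteq N_{\mu\lambda}$. The problem is to compute $Z$.

### The diagram algebra

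Put $\lambda_{r+1}=n+1$. The $j$-th *fork* of $\lambda$ is the integer interval $[\lambda_j,\lambda_{j+1})$. Write $\lambda\subset\eta$ if $\eta_j$ lies in the $j$-th fork of $\lambda$ for every $j$.

An *oriented fork diagram* $\underline\mu\,\eta^\sigma\,\overline\lambda$ consists of weights with $\mu\subset\eta$ and $\lambda\subset\eta$, and a permutation $\sigma\in S_k$. Its degree is $\sum_j(2\eta_j-\lambda_j-\mu_j)+2\ell(\sigma)$. Its *monomial* is $p_{\mu\eta}\,g_{\eta,\sigma}$, where
$$p_{\mu\eta}=\prod_{j=1}^r x_{[\mu_j,\eta_j)},\qquad g_{\eta,\sigma}=t_1^{c_1}\cdots t_k^{c_k}.$$
Here $t_1,\dots,t_k$ are the variables other than $x_{\eta_1},\dots,x_{\eta_r}$, in order, and $c_i=\#\{j<\sigma^{-1}(i):\sigma(j)>i\}$.

As $\sigma$ varies, $c$ runs through all sequences with $0\le c_i\le k-i$, and $\sum c_i=\ell(\sigma)$. So the $g_{\eta,\sigma}$ are Artin's classical basis of the coinvariant algebra
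$$B_\eta=R/(h_1,\dots,h_k,\ x_{\eta_1},\dots,x_{\eta_r})$$
of $S_k$. Finally, put
$$b_i^\lambda=k+1-i+\#\{j:\lambda_j\le i\},\qquad R_\lambda=R/\big(h_{b_i^\lambda}(x_1,\dots,x_i):1\le i\le n\big).$$
Thus $b^\lambda_i-1$ is the number of $\wedge$'s to the right of position $i$.

Sartori's algebra $A_{n,k}$ has the oriented fork diagrams as a basis. The product $(\underline\mu\,\eta^\sigma\,\overline\kappa)(\underline{\kappa'}\,\zeta^\tau\,\overline\lambda)$ is zero unless $\kappa=\kappa'$. In that case one multiplies the two monomials and expands the result in the basis $\{x^a:0\le a_i<b_i^\mu\}$ of $R_\mu$. One then discards the terms that give illicit maps $R_\lambda\to R_\mu$, and reads the remaining terms as diagrams. That this makes sense is part of the theorem.

**Theorem 1.** *Let $\lambda,\mu$ be weights. Let $K_j$ be the intersection of their $j$-th forks, and put $y_j=\prod_{i\in K_j}x_i$, so that $y_j=1$ if $K_j$ is empty.*

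*(a) $C_{w_\lambda}\cong R_\lambda\langle-\ell(w_\lambda)\rangle$. The $R$-module $\operatorname{Hom}_R(C_{w_\lambda},C_{w_\mu})$ is generated by $f_{\mu\lambda}:1\mapsto p_{\mu\lambda}$.*

*(b) $J_{\mu\lambda}=N_{\mu\lambda}=\sum_jR\,y_jf_{\mu\lambda}$, and $g\mapsto gf_{\mu\lambda}$ induces an isomorphism*
$$R/(h_1,\dots,h_k,\ y_1,\dots,y_r)\ \cong\ Z_{\mu\lambda}.$$

*(c) The maps $1\mapsto p_{\mu\eta}g_{\eta,\sigma}$, one for each diagram $\underline\mu\,\eta^\sigma\,\overline\lambda$, form a basis of $Z_{\mu\lambda}$. Each has the degree of its diagram.*

*(d) This basis gives an isomorphism of graded algebras $A_{n,k}\cong Z$. Hence $\mathcal Q_k\simeq\text{gmod-}A_{n,k}$.*

## 3. Soergel modules for Hessenberg functions

A *Hessenberg function* is a sequence $m=(m_1\le\dots\le m_n)$ with $i\le m_i\le n$. Put $H(i,v)=h_{v-i+1}(x_1,\dots,x_i)$, so that $H(i,i-1)=1$ and $H(0,v)=0$ for $v\ge0$. Define
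$$I_m=\big(H(i,m_i):1\le i\le n\big),\qquad R_m=R/I_m,\qquad \omega_m=\prod_ix_i^{m_i-i},\qquad |m|=\sum_i(m_i-i).$$
Sorting monomials by whether they contain $x_i$ gives
$$H(i,v+1)=H(i-1,v)+x_iH(i,v)\qquad(v\ge i-1).\tag{1}$$
Since $m$ is weakly increasing, induction on $v$ gives
$$H(i,v)\in I_m\quad\text{whenever } v\ge m_i.\tag{2}$$
In particular $I_m+I_{m'}=I_{\min(m,m')}$, and $h_d\in I_m$ for all $d\ge1$.

**Lemma 2.** *(a) The monomials $x^a$ with $0\le a_i\le m_i-i$ form a basis of $R_m$. As a module, $R_m$ is isomorphic to its linear dual $R_m^*$, so it is self-injective. Every nonzero homogeneous ideal of $R_m$ contains $\omega_m$.*

*(b) Let $m''=\min(m,m')$. Then $\operatorname{Hom}_R(R_m,R_{m'})$ is a free $R_{m''}$-module of rank one, generated by $1\mapsto x^{m'-m''}$.*

*Proof.* (a) The polynomial $H(i,m_i)$ is monic in $x_i$ of degree $m_i-i+1$ and involves no later variable. So $R_m$ is built from $\mathbb C$ by $n$ extensions of the form $S\subseteq S[x]/(q)$ with $q$ monic. This gives the basis.

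Suppose $\tau$ is a linear form on $S$ whose kernel contains no nonzero ideal, and let $d=\deg q$. Then the form $\sum_{a<d}c_ax^a\mapsto\tau(c_{d-1})$ on $S[x]/(q)$ has the same property. To see this, multiply a nonzero element with leading term $c_ax^a$ by $c\,x^{d-1-a}$, where $\tau(cc_a)\neq0$.

Hence the coefficient of $\omega_m$ is such a form on $R_m$. This gives $R_m\cong R_m^*$. It also gives the last claim, since $\omega_m$ spans the top degree.

(b) If $m$ and $m+\epsilon_i$ are both Hessenberg functions, then (1) and (2) give
$$x_iH(i,m_i)=H(i,m_i+1)-H(i-1,m_i)\in I_{m+\epsilon_i}.$$
Thus $x_iI_m\subseteq I_{m+\epsilon_i}$. We can pass from $m''$ to $m'$ through Hessenberg functions by repeatedly raising the last entry in which they differ. Therefore $x^{m'-m''}I_{m''}\subseteq I_{m'}$. As $I_m\subseteq I_{m''}$, the stated map exists and is killed by $I_{m''}$.

Its multiples by the basis monomials of $R_{m''}$ send $1$ to distinct basis monomials of $R_{m'}$, so they are linearly independent. They span by dimension, since
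$$\operatorname{Hom}_R(R_m,R_{m'})\cong\operatorname{Hom}_R(R_m,R_{m'}^*)\cong(R_m\otimes_RR_{m'})^*=R_{m''}^*.\qquad\square$$

Let $X_m=\{u\in S_n:u(i)\le m_i\text{ for all }i\}$. Choosing $u(1),u(2),\dots$ in turn gives
$$\#X_m=\prod_i(m_i-i+1)=\dim R_m.\tag{3}$$

**Proposition 3.** *The set $X_m$ is a Bruhat interval $[e,w_m]$ with $\ell(w_m)=|m|$, and $C_{w_m}\cong R_m\langle-|m|\rangle$. The multiplicity $[M(u):L(w_m)]$ is $1$ for $u\in X_m$ and $0$ otherwise.*

*Proof.* We show by induction on $|m|$ that $X_m=[e,w_m]$ with $\ell(w_m)=|m|$, and that $R_m\langle-|m|\rangle$ is a summand of the Bott–Samelson module of a reduced word for $w_m$. If $|m|=0$, then $X_m=\{e\}$ and $R_m=\mathbb C$.

Otherwise $m$ is not strictly increasing. Take the least $i$ with $m_i=m_{i+1}$, and call this value $v$. Then $m^-=m-\epsilon_i$ is a Hessenberg function.

The set $X_m$ is stable under right multiplication by $s_i$. For $u\in X_m$, at least one of $u(i)$ and $u(i+1)$ is less than $v$. Hence $X_m=X_{m^-}\cup X_{m^-}s_i$, and this is larger than $X_{m^-}$ by (3). So $w_m:=w_{m^-}s_i$ has length $|m|$, and $X_m=[e,w_m]$.

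By (1),
$$H(i+1,v+1)=H(i,v)+x_{i+1}H(i+1,v).$$
We may therefore replace the generator $H(i,v)$ of $I_m$ by $H(i+1,v+1)$. All generators are then $s_i$-invariant. They lie in $I_{m^-}$, so they kill $R\otimes_{R^{s_i}}R_{m^-}$. We obtain a map of $R_m$-modules
$$\iota:R_m\to R\otimes_{R^{s_i}}R_{m^-},\qquad g\mapsto g\otimes1 .$$
The monomial $\omega_{m^-}$ is $s_i$-invariant, and $\omega_m=x_i\omega_{m^-}$. Since $1,x_i$ is a basis of $R$ over $R^{s_i}$,
$$\iota(\omega_m)=x_i\otimes\omega_{m^-}\ne0 .$$
By Lemma 2(a), $\iota$ is injective and splits. The degree zero part of a retraction is again a retraction, so it splits as a graded map. This completes the induction.

The ring $R_m$ is local, hence indecomposable as a module. By (F1) it is a shift of some $C_u$ with $u\le w_m$. The module $C_u$ lies in degrees $-\ell(u),\dots,\ell(u)$, whereas $\omega_m$ has degree $2\ell(w_m)$ and acts nontrivially. So $u=w_m$.

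Finally, (F2) and (3) show that the multiplicities $[M(u):L(w_m)]$ sum to $\#X_m$. Each of those with $u\in X_m$ is at least $1$. The last claim follows. $\square$

## 4. Proof of Theorem 1

### The modules and their maps

We allow weights with repeated entries. For any sequence $\nu=(\nu_1\le\dots\le\nu_r)$ with $1\le\nu_j\le k+j$, define a Hessenberg function by
$$m(\nu)_i=k+\#\{j:\nu_j\le i\}.$$
Directly from the definitions,
$$X_{m(\nu)}=\{u:u^{-1}(k+j)\ge\nu_j\text{ for all }j\},\qquad |m(\nu)|=\binom k2+\sum_j(k+j-\nu_j).\tag{4}$$
For a weight $\lambda$ we have $R_{m(\lambda)}=R_\lambda$. The permutation $w_\lambda$ lies in $X_{m(\lambda)}$ and has $|m(\lambda)|$ inversions, so $w_\lambda=w_{m(\lambda)}$.

For two such sequences $\nu,\nu'$ we have
$$\max\{m(\nu')_i-m(\nu)_i,\,0\}=\#\{j:\nu'_j\le i<\nu_j\}.$$
So the generator in Lemma 2(b) is
$$f_{\nu'\nu}:C_{w_{m(\nu)}}\to C_{w_{m(\nu')}},\qquad 1\mapsto p_{\nu'\nu}=\prod_jx_{[\nu'_j,\nu_j)} .$$
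By (4) its degree is $\sum_j|\nu_j-\nu'_j|$. Together with Proposition 3, this proves (a).

Now fix weights $\lambda,\mu$. Put $\alpha=\max(\lambda,\mu)$ and $\gamma=\min(\lambda,\mu)$, so that $K_j=[\alpha_j,\gamma_{j+1})$. By considering whether $c$ lies below, between or above $a$ and $b$, one checks that
$$x_{[a,c)}\,x_{[c,b)}=x_{[c,\min(a,b))}\;x_{[\max(a,b),c)}\;x_{[a,b)}.$$
Hence, for every $\nu$,
$$f_{\mu\nu}f_{\nu\lambda}=p_{\nu\gamma}\,p_{\alpha\nu}\,f_{\mu\lambda}.\tag{5}$$

### Step 1: each $y_jf_{\mu\lambda}$ lies in $J_{\mu\lambda}$

For $j<r$, obtain $\nu$ from $\alpha$ by replacing $\alpha_{j+1}$ with $\alpha_j$. Then (5) reads
$$f_{\mu\nu}f_{\nu\lambda}=y_jf_{\mu\lambda}.$$
By (4), the interval $X_{m(\nu)}$ is stable under left multiplication by $s_1,\dots,s_{k-1}$. It is also stable under $s_{k+j}$, because $\nu_j=\nu_{j+1}$. So $w_{m(\nu)}$ is longest in its $S_k$-coset and does not lie in $W^{\mathfrak p}$. Thus $y_jf_{\mu\lambda}$ is illicit.

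For $j=r$ the map is zero. By Lemma 2(b), $f_{\mu\lambda}$ is killed by $I_{m(\alpha)}$. Modulo this ideal, (1) and (2) give $H(i-1,n-1)\equiv-x_iH(i,n-1)$ for $1\le i\le n$. Starting from $H(n,n-1)=1$, we get
$$y_r=x_{\alpha_r}\cdots x_n\equiv\pm H(\alpha_r-1,n-1)\equiv0 .$$
The last step is trivial if $\alpha_r=1$. Otherwise it follows from (2), since $m(\alpha)_{\alpha_r-1}\le n-1$.

Put $T=R/(h_1,\dots,h_k,y_1,\dots,y_r)$ and $E=\operatorname{Hom}_R(C_{w_\lambda},C_{w_\mu})$. We now have surjections
$$T\twoheadrightarrow E\Big/\sum_jRy_jf_{\mu\lambda}\twoheadrightarrow E/J_{\mu\lambda}\twoheadrightarrow Z_{\mu\lambda},\qquad 1\mapsto f_{\mu\lambda}.\tag{6}$$

### Step 2: the diagrams span

The box $K=K_1\times\dots\times K_r$ is the set of weights $\eta$ with $\lambda\subset\eta$ and $\mu\subset\eta$. If $K$ is empty, then some $y_j=1$ and $T=0$. Otherwise $\alpha$ is its least element. We claim that for $\eta\in K$,
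$$Tp_{\alpha\eta}=\operatorname{span}\{p_{\alpha\zeta}\,g_{\zeta,\sigma}:\ \zeta\in K,\ \zeta\ge\eta,\ \sigma\in S_k\}.\tag{7}$$

The inclusion $\supseteq$ is clear. For the other, the $g_{\eta,\sigma}$ span $T$ modulo $(x_{\eta_1},\dots,x_{\eta_r})$, because they span $B_\eta$. If $\eta_j+1\in K_j$, then $x_{\eta_j}p_{\alpha\eta}=p_{\alpha,\eta+\epsilon_j}$. If not, $x_{\eta_j}p_{\alpha\eta}$ is a multiple of $y_j$ and vanishes in $T$. Downward induction on $\eta$ proves (7).

Taking $\eta=\alpha$ shows that $T$ is spanned by the $k!\cdot\#K$ elements $p_{\alpha\zeta}g_{\zeta,\sigma}$. By (5), the image of $p_{\alpha\eta}g_{\eta,\sigma}$ in $Z_{\mu\lambda}$ is
$$D^{\eta,\sigma}_{\mu\lambda}:=f_{\mu\eta}\,g_{\eta,\sigma}\,f_{\eta\lambda}.\tag{8}$$
Since $f_{\eta\lambda}(1)=1$, this is the map $1\mapsto p_{\mu\eta}g_{\eta,\sigma}$. Adding the degrees of the three factors gives the degree of $\underline\mu\,\eta^\sigma\,\overline\lambda$.

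### Step 3: $\dim Z_{\mu\lambda}=k!\cdot\#K$

Each $u\in W^{\mathfrak p}$ determines a weight $\eta$ by $\eta_i=u^{-1}(k+i)$. Each weight arises from exactly $k!$ elements $u$. By (F3), Proposition 3 and (4),
$$[M^{\mathfrak p}(u):L(w_\lambda)]=\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\prod_j\mathbf 1[\eta_{\pi^{-1}(j)}\ge\lambda_j]=\det\big(\mathbf 1[\eta_i\ge\lambda_j]\big)_{i,j=1}^r .$$

Row $i$ of this matrix consists of $d_i$ ones followed by zeros, where $0\le d_1\le\dots\le d_r\le r$. Unless $d_i=i$ for all $i$, there is a zero row or a repeated row, and the determinant is $0$. If $d_i=i$ for all $i$, the determinant is $1$. This last condition says exactly that $\lambda\subset\eta$. By (F3) again,
$$\dim Z_{\mu\lambda}=[P^{\mathfrak p}(w_\mu):L(w_\lambda)]=\sum_{u\in W^{\mathfrak p}}[M^{\mathfrak p}(u):L(w_\mu)]\,[M^{\mathfrak p}(u):L(w_\lambda)]=k!\cdot\#K .$$

### Conclusion

By Steps 2 and 3, all maps in (6) are isomorphisms and the elements (8) form a basis. This proves (b) and (c).

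Composing maps multiplies their polynomials. So for (d) it remains to check that expanding in this basis is Sartori's rule. By Lemma 2(b), $E$ has the basis $x^af_{\mu\lambda}$ with $0\le a_i<b_i^\alpha$, and these maps send $1$ to basis monomials of $R_\mu$. We show that each of them is illicit or a diagram.

If some $y_j$ divides $x^a$, the map is illicit. Otherwise let $\eta_j$ be the first index in $K_j$ with $a_{\eta_j}=0$. Then $p_{\alpha\eta}=x^{b^\alpha-b^\eta}$ divides $x^a$. The quotient is a basis monomial of $R_\eta$ involving no $x_{\eta_j}$, so it is some $g_{\eta,\sigma}$. Hence $x^af_{\mu\lambda}=D^{\eta,\sigma}_{\mu\lambda}$. This proves (d). $\blacksquare$

**Remark.** In the arXiv version of [S1, Theorem 4.17], the product corresponding to $y_j$ starts at $\lambda_j$ rather than at $\max(\lambda_j,\mu_j)$. The maximum is needed. For $n=4$, $k=2$, $\lambda=(1,3)$ and $\mu=(2,3)$, the map $1\mapsto x_2$ is nonzero and illicit, while the printed generators are $x_1x_2$ and $x_3x_4$. This does not affect $A_{n,k}$, which is defined using the illicit maps themselves. The version with the maximum is the one that matches [LM], and we claim no novelty for it.

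## 5. The cellular and stratified structures

We identify $A=A_{n,k}$ with $Z$, on which $R$ acts centrally. The algebra is nonnegatively graded, and its degree zero part is spanned by the orthogonal idempotents $1_\lambda=f_{\lambda\lambda}$. Let $L_\lambda$ be the corresponding one-dimensional simple left modules.

**Corollary 4.** *The basis $D^{\eta,\sigma}_{\mu\lambda}$ is graded cellular. Its cells are the pairs $(\eta,\sigma)$, where $(\eta,\sigma)<(\zeta,\tau)$ if $\eta<\zeta$, or if $\eta=\zeta$ and $\ell(\sigma)<\ell(\tau)$. The algebra $A$ is graded properly stratified for the order on weights.*

*Proof.* **Duality.** The ring $T$ and the coefficient in (5) are symmetric in $\lambda$ and $\mu$. So $gf_{\mu\lambda}\mapsto gf_{\lambda\mu}$, for $g\in R$, is a graded anti-involution. It fixes each $1_\lambda$ and exchanges $D^{\eta,\sigma}_{\mu\lambda}$ with $D^{\eta,\sigma}_{\lambda\mu}$.

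**Ideals.** Let $A^{>\eta}$ be the two-sided ideal generated by the $1_\zeta$ with $\zeta>\eta$. By (8) it contains every $D^{\zeta,\tau}_{\mu\lambda}$ with $\zeta>\eta$. These elements span it. Indeed, (5) gives
$$1_\mu A1_\zeta A1_\lambda\subseteq R\,p_{\alpha\xi}f_{\mu\lambda},\qquad\xi=\max(\alpha,\zeta).$$
If $\xi\notin K$, then some $y_j$ divides $p_{\alpha\xi}$ and this space is zero. If $\xi\in K$, apply (7).

**Standard modules.** Put $\Delta(\eta)=(A/A^{>\eta})1_\eta$. It is the largest quotient of $A1_\eta$ with no composition factor $L_\zeta$ for $\zeta>\eta$. It has the basis $f_{\mu\eta}g_{\eta,\sigma}$, where $\mu\subset\eta$ and $\sigma\in S_k$.

Step 2 with $\lambda=\mu=\eta$ shows that $x_{\eta_j}1_\eta\in A^{>\eta}$. So $\Delta(\eta)$ is a free $B_\eta$-module on the $f_{\mu\eta}$ with $\mu\subset\eta$. For $\lambda\subset\eta$, right multiplication by $f_{\eta\lambda}$ gives an embedding of $A$-modules
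$$\Delta(\eta)\hookrightarrow(A/A^{>\eta})1_\lambda,\qquad f_{\mu\eta}g_{\eta,\sigma}\mapsto D^{\eta,\sigma}_{\mu\lambda}.\tag{9}$$

**Cellularity.** For $a\in A$, write $af_{\mu\eta}=\sum_{\mu'}f_{\mu'\eta}\,q_{\mu'}$ in $\Delta(\eta)$, with $q_{\mu'}\in B_\eta$. The positive degree part of $q_{\mu'}$ sends $g_{\eta,\sigma}$ into the span of the $g_{\eta,\tau}$ with $\ell(\tau)>\ell(\sigma)$. So (9) gives
$$aD^{\eta,\sigma}_{\mu\lambda}\equiv\sum_{\mu'}q_{\mu'}(0)\,D^{\eta,\sigma}_{\mu'\lambda}$$
modulo higher cells, with coefficients independent of $\lambda$. Also $\deg D^{\eta,\sigma}_{\mu\lambda}=d(\mu)+d(\lambda)$, where $d(\mu)=\ell(\sigma)+\sum_j(\eta_j-\mu_j)$. With the anti-involution, these are the axioms of a graded cellular basis.

**Stratification.** Let $B_\eta^+$ be the positive degree part of $B_\eta$, and put $\overline\Delta(\eta)=\Delta(\eta)/\Delta(\eta)B_\eta^+$. Since $1_\eta\Delta(\eta)=B_\eta$, this is the largest quotient of $\Delta(\eta)$ in which $L_\eta$ occurs once. So it is the proper standard module. Up to grading shifts, we have the three required filtrations:

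- By (9), $A1_\lambda$ is filtered by the $\Delta(\eta)$ with $\lambda\subset\eta$, each occurring once. The top one is $\Delta(\lambda)$, and the others have $\eta>\lambda$.
- By freeness, a graded composition series of $B_\eta$ filters $\Delta(\eta)$ by $k!$ copies of $\overline\Delta(\eta)$.
- The module $\overline\Delta(\eta)$ has the basis $f_{\mu\eta}$ with $\mu\subset\eta$. So its composition factors are $L_\eta$, once, and modules $L_\mu$ with $\mu<\eta$. $\blacksquare$
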